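\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\embedded}{\hookrightarrow}
\newcommand{\bodd}{b_{\mathrm{odd}}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}

\title{On the Hopf conjecture with rank two symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hopf's conjecture on the Euler characteristic of even-dimensional, positively curved manifolds is now known to hold in the presence of an isometric $T^3$-action and to fail in the presence of an isometric circle action. We study the remaining case of $T^2$-actions. In all even dimensions, we prove that a fixed-point component of codimension at most $16$ has vanishing odd Betti numbers. This proves the conjecture with $T^2$-symmetry in dimensions up to $22$. Higher dimensions remain open.
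\end{abstract}
\maketitle

In the 1930s, H. Hopf conjectured that a closed, even-dimensional manifold with positive sectional curvature has positive Euler characteristic. The conjecture has long served as a test case for Grove's program of studying positive curvature under symmetry assumptions. In this setting, the question is how large the rank of an isometric torus action must be in order to force $\chi(M)>0$.

Kennard \cite{Ken13} showed that rank $2\log_2 n$ suffices in dimensions $n\equiv 0\bmod 4$. Kennard, Wiemeler, and Wilking \cite{KWW} found a bound valid in all even dimensions, namely five. This was lowered to four by Nienhaus \cite{Nie} and to three by Nienhaus and Wulle \cite{NW}. In the other direction, following the work of Brendle and Hung \cite{BH} on $S^2\times S^2$, Guo, Fang, and Lu \cite{GFL} constructed a positively curved metric on $S^3\times S^3$. There are also positively curved metrics with circle symmetry on $S^7\times S^7$ (see \cite{Wul,LP}).

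This leaves rank two. We fall short of settling that case in all dimensions. Our main result settles it below dimension $24$:

\begin{theorem}\label{main}
Let $M^n$ be a closed Riemannian manifold with positive sectional curvature and even dimension $n\leq 22$. If $M$ admits an effective, isometric $T^2$-action, then $\chi(M)>0$.
\end{theorem}

Earlier results in small dimensions can be found in \cite{PS,AK}. In particular, a circle action suffices in dimension six. It is shown in \cite{LP} that no positively curved metric on $S^7\times S^7$ has $T^2$-symmetry. The examples on $S^7\times S^7$ show that $T^2$ cannot be replaced by a circle in Theorem \ref{main}.

The theorem follows from two statements about fixed-point sets, neither of which restricts the dimension of the manifold. Write $\bodd$ for the sum of the odd rational Betti numbers. Circle actions with a fixed-point component of codimension two are understood by the work of Grove and Searle \cite{GS}. The first statement extends the consequence for the Hopf conjecture to codimension four.

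\begin{theorem}\label{circle}
Let a circle $S$ act nontrivially by isometries on a closed, even-dimensional, positively curved manifold $N$. If $N^S$ has a component of codimension at most four, then $\bodd(N^S)=0$. In particular, $\chi(N)>0$.
\end{theorem}

\begin{theorem}\label{torus}
Let $T^2$ act effectively by isometries on a closed, even-dimensional, positively curved manifold. If $F$ is a fixed-point component of codimension at most $16$, then $\bodd(F)=0$.
\end{theorem}

As in \cite{Ken13}, the geometric input is Wilking's connectedness theorem, and the aim is to rule out odd cohomology in the fixed-point set. The idea of combining the connectedness theorem with equivariant cohomology for this purpose is due to \cite{KWW}, whose $b_3$ lemma is the closest precursor of Theorem \ref{circle}. Characteristic classes of normal bundles were brought to bear on the problem in \cite{Nie}. Unlike those papers, we use no periodicity theorem.

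We briefly describe the proofs. If a fixed-point component $F$ of a circle action has a highly connected inclusion, then its odd classes extend to equivariant classes on the ambient manifold. Poincar\'e duality and the localization formula show that such an extension is nonzero on some other fixed-point component $F'$. In Theorem \ref{circle}, Frankel's theorem leaves no room for $F'$. In Theorem \ref{torus}, we apply Theorem \ref{circle} twice. At $F$, it shows that $F$ is a transverse intersection. At $F'$, it restricts the isotropy weights so strongly that a first Chern class forces the extension to vanish there.

Section \ref{SEClift} contains the background and the lemmas on extending odd classes. We prove Theorem \ref{circle} in Section \ref{SECcircle}, Theorem \ref{torus} in Section \ref{SECtorus}, and Theorem \ref{main} in Section \ref{SECmain}. In Section \ref{SECfinal}, we derive a corollary, explain why the method stops at dimension $24$, and state a conjecture.

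\section{Extending odd classes}\label{SEClift}

Cohomology has rational coefficients throughout, and ambient manifolds are connected. An inclusion $F\embedded N$ is \emph{$h$-connected} if it induces isomorphisms on $\pi_i$ for $i<h$ and a surjection on $\pi_h$. We use the following two theorems.

\begin{theorem}[Frankel \cite{Fra}]\label{Frankel}
In a closed, positively curved $n$-manifold, two closed, totally geodesic submanifolds intersect if their dimensions sum to at least $n$.
\end{theorem}

\begin{theorem}[Connectedness Theorem, {\cite[Theorem 2.1]{Wil}}]\label{Wilking}
Let $M^n$ be closed and positively curved.
\begin{enumerate}
\item If a closed, connected, totally geodesic submanifold of codimension $k$ is fixed pointwise by a nontrivial isometric circle action, then its inclusion is $(n-2k+2)$-connected.
\item If $A$ and $B$ are closed, connected, totally geodesic submanifolds with codimensions $k_A\leq k_B$ and $k_A+k_B\leq n$, then $A\cap B\embedded B$ is $(n-k_A-k_B)$-connected.
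\end{enumerate}
\end{theorem}

We make two standard remarks. First, it suffices to prove Theorems \ref{circle} and \ref{torus} for orientable manifolds. Indeed, the action lifts canonically to the orientation cover, and the fixed-point set of the lifted action is the preimage of the original one. By the transfer, the rational cohomology of a fixed-point component injects into that of its preimage.

Second, let a torus act by isometries on a closed, orientable, even-dimensional, positively curved manifold, and let $F$ be a fixed-point component of dimension $f$. The action gives the normal bundle of $F$ a complex structure, so $F$ is orientable and $f$ is even. Since $F$ is totally geodesic, the theorem of Bonnet and Myers and Poincar\'e duality give $b_1(F)=b_{f-1}(F)=0$. Hence
\begin{equation}\label{range}
H^j(F)\neq 0 \text{ with $j$ odd}\quad\Longrightarrow\quad 3\leq j\leq f-3.
\end{equation}
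In particular, $\bodd(F)=0$ if $f\leq 4$.

For the rest of this section, a circle $S$ acts nontrivially by isometries on a closed, oriented, even-dimensional, positively curved manifold $N$, and $F^f$ is a component of $N^S$. We write $H^*_S$ for Borel equivariant cohomology. Thus $H_S^*(\mathrm{pt})=\Q[t]$ with $\deg t=2$, and $H^*_S(F)=H^*(F)[t]$. We regard $H^*(F)$ as the subring of constant polynomials.

\begin{lemma}\label{lift}
If $F\embedded N$ is $h$-connected, then the restriction map $H^j_S(N)\to H^j_S(F)$ is an isomorphism for all $j<h$.
\end{lemma}

\begin{proof}
We have $H^j(N,F)=0$ for $j\leq h$. The spectral sequence of the Borel fibration of the pair has $E_2=\Q[t]\otimes H^*(N,F)$, so $H^j_S(N,F)=0$ for $j\leq h$ as well. The claim follows from the long exact sequence of the pair.
\end{proof}

Suppose that $F\embedded N$ is $(f-2)$-connected. By \eqref{range} and Lemma \ref{lift}, every $y\in H^j(F)$ with $j$ odd is then the restriction of a class $\tilde y\in H^j_S(N)$. We call $\tilde y$ an \emph{extension} of $y$.

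\begin{lemma}\label{partner}
Assume $F\embedded N$ is $(f-2)$-connected. Let $y\in H^j(F)$ be a nonzero class of odd degree, and let $\tilde y$ be an extension. There is a component $F'\neq F$ of $N^S$ such that $\tilde y|_{F'}\neq 0$. In particular, $\bodd(F')\neq 0$.
\end{lemma}

\begin{proof}
By Poincar\'e duality, there exists $x\in H^{f-j}(F)$ with $\int_F xy\neq 0$. The degree of $x$ is odd, so $x$ also has an extension $\tilde x$. The localization formula of Atiyah--Bott and Berline--Vergne (see \cite{AB}) states that
\[
\int_N \tilde x\tilde y=\sum_{C}\int_C\frac{(\tilde x\tilde y)|_C}{e_S(C)}\in\Q[t,t^{-1}],
\]
where $C$ runs over the components of $N^S$ and $e_S(C)$ is the equivariant Euler class of the normal bundle of $C$. The left-hand side is zero, because $\tilde x\tilde y$ has degree $f<\dim N$.

Let $2a$ be the codimension of $F$. Modulo classes of positive degree in $H^*(F)$, we have $e_S(F)\equiv wt^a$, where $w\neq 0$ is the product of the normal weights. Since $xy$ has top degree in $H^*(F)$, the term of the sum belonging to $F$ equals $w^{-1}t^{-a}\int_F xy$, which is nonzero. Some other component $F'$ therefore contributes a nonzero term, and so $\tilde y|_{F'}\neq 0$. This class has odd degree in $H^*(F')[t]$, hence $\bodd(F')\neq 0$.
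\end{proof}

\section{Proof of Theorem \ref{circle}}\label{SECcircle}

We may assume that $N^n$ is oriented. Let $F^f$ be a component of $N^S$ of codimension $k\leq 4$. Any other component $F'$ is disjoint from $F$, so $\dim F'<k\leq 4$ by Frankel's theorem. Hence $\bodd(F')=0$ by \eqref{range}.

By the first part of the connectedness theorem, $F\embedded N$ is $h$-connected for
\[
h=n-2k+2=f-k+2\geq f-2.
\]
If $F$ had a nonzero odd class, Lemma \ref{partner} would produce a component $F'\neq F$ with $\bodd(F')\neq 0$. We conclude that $\bodd(F)=0$, and hence that $\bodd(N^S)=0$. Since $N^S$ is nonempty, it follows that $\chi(N)=\chi(N^S)>0$. \qed

\section{Proof of Theorem \ref{torus}}\label{SECtorus}

In this section, $T=T^2$ acts effectively by isometries on a closed, oriented, positively curved manifold $M^n$ with $n$ even. We begin by grouping together the isotropy weights that are proportional.

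\begin{definition}
A \emph{line} is a one-dimensional subspace $\ell$ of $\Hom(T,S^1)\otimes\Q$. We denote by $S_\ell\subseteq T$ the circle on which the characters in $\ell$ are trivial. For a component $F$ of $M^T$, let $m_\ell(F)$ be the number of weights of the normal representation at a point of $F$ that lie in $\ell$. Here weights are taken up to sign and counted with multiplicity. We say that $\ell$ \emph{occurs} at $F$ if $m_\ell(F)>0$.
\end{definition}

A nontrivial character is trivial on $S_\ell$ if and only if it lies in $\ell$. The component of $M^{S_\ell}$ containing $F$ therefore has dimension $\dim F+2m_\ell(F)$, and
\begin{equation}\label{sum}
n-\dim F=2\sum_\ell m_\ell(F).
\end{equation}
Since the action is effective, at least two lines occur at each $F$.

\begin{lemma}\label{three}
If $F$ is a component of $M^T$ with $\bodd(F)\neq 0$, then $m_\ell(F)\geq 3$ for every line $\ell$ that occurs at $F$.
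\end{lemma}

\begin{proof}
Let $N$ be the component of $M^{S_\ell}$ containing $F$. It is closed, even-dimensional, and positively curved. The circle $T/S_\ell$ acts nontrivially on $N$, and $F$ is a fixed-point component of codimension $2m_\ell(F)$. By Theorem \ref{circle}, this codimension exceeds four.
\end{proof}

The main step is the case where only two lines occur.

\begin{proposition}\label{two}
Suppose that exactly two lines $\ell_1$ and $\ell_2$ occur at a component $F$ of $M^T$, with multiplicities $a=m_{\ell_1}(F)\leq b=m_{\ell_2}(F)$. If $a\leq 3$ or $b\leq 5$, then $\bodd(F)=0$.
\end{proposition}

\begin{proof}
Assume $\bodd(F)\neq 0$, so that $f=\dim F\geq 6$. Set $S_i=S_{\ell_i}$, and let $N_i$ be the component of $M^{S_i}$ containing $F$. These submanifolds are orientable and totally geodesic, and
\[
\dim N_1=f+2a,\qquad \dim N_2=f+2b,\qquad n=f+2a+2b.
\]
Since $S_1$ and $S_2$ generate $T$, the submanifold $F$ is a component of $N_1\cap N_2$. The codimension of $N_2$ is at most that of $N_1$, so the second part of the connectedness theorem shows that $N_1\cap N_2\embedded N_1$ is $f$-connected. In particular, the intersection is connected. Thus
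\begin{equation}\label{connected}
N_1\cap N_2=F,\qquad\text{and $F\embedded N_1$ is $f$-connected.}
\end{equation}

We now work with the action of $S_2$ on $N_1$. Its fixed-point components are the components of $M^T$ contained in $N_1$. Let $j$ be the largest odd integer with $H^j(F)\neq 0$. Choose a nonzero $y\in H^j(F)$ and an extension $\tilde y\in H^j_{S_2}(N_1)$. By Lemma \ref{partner}, there is a component $F'\neq F$ of $M^T$ in $N_1$ such that
\begin{equation}\label{nonzero}
\tilde y|_{F'}\neq 0\qquad\text{and}\qquad \bodd(F')\neq 0.
\end{equation}
By \eqref{range} and Frankel's theorem in $N_1$, we have $6\leq\dim F'<2a$. This is a contradiction if $a\leq 3$, so we assume from now on that $b\leq 5$.

Let $\nu$ be the normal bundle of $N_1$ in $M$, and fix an orientation of $S_1$. This circle acts on the fibers of $\nu$ without nonzero fixed vectors, so $\nu$ has a unique $S_1$-invariant complex structure for which all weights of $S_1$ are positive. Since $T$ is abelian, it preserves this structure. Thus $\nu$ is a $T$-equivariant complex vector bundle of rank $b$. Let
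\[
u\in H^2_{S_2}(N_1)
\]
be its $S_2$-equivariant first Chern class. We claim that
\begin{enumerate}
\item $u\tilde y=0$ in $H^*_{S_2}(N_1)$, and
\item $u|_{F'}$ is not a zero divisor in $H^*(F')[t]$.
\end{enumerate}
Together these imply $\tilde y|_{F'}=0$, which contradicts \eqref{nonzero}.

To prove the first claim, note that $\nu|_F$ is the normal bundle of $F$ in $N_2$, on which $S_2$ acts trivially. Hence $u|_F$ is the ordinary Chern class $c_1(\nu|_F)\in H^2(F)$. It follows that $(u\tilde y)|_F=c_1(\nu|_F)\,y$ lies in $H^{j+2}(F)$, which is zero by the choice of $j$. Now $j+2\leq f-1$ by \eqref{range}, so $u\tilde y=0$ by \eqref{connected} and Lemma \ref{lift}.

To prove the second claim, let $\gamma_1,\ldots,\gamma_b$ be the weights of $T$ on a fiber of $\nu$ over $F'$. These are exactly the weights at $F'$ that do not lie in $\ell_1$. Since $\bodd(F')\neq 0$, Lemma \ref{three} shows that any line containing one of them contains at least three of them. As $b\leq 5$, they all lie in a single line $\ell'$.

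Suppose that $\ell'=\ell_2$. The component $N'$ of $M^{S_2}$ containing $F'$ then has dimension at least $2b$, so
\[
\dim N'+\dim N_2\geq f+4b\geq n.
\]
By Frankel's theorem, $N'=N_2$. But then $F'\subseteq N_1\cap N_2=F$, which is false. Hence $\ell'\neq\ell_2$.

The sum $\gamma_1+\cdots+\gamma_b$ lies in $\ell'$, and it is nonzero because each $\gamma_i$ restricts to a positive weight of $S_1$. Since $\ell'\neq\ell_2$, its restriction to $S_2$ is a nonzero integer $c$. We conclude that
\[
u|_{F'}=ct+c_1(\nu|_{F'})\qquad\text{with } c\neq 0.
\]
A polynomial in $t$ whose leading coefficient is a unit is not a zero divisor. This proves the second claim and completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
We may assume that the manifold is oriented. Suppose that $F$ has codimension at most $16$ and that $\bodd(F)\neq 0$. By \eqref{sum}, the multiplicities $m_\ell(F)$ sum to at most eight. By Lemma \ref{three}, each nonzero multiplicity is at least three. Hence exactly two lines occur at $F$, and each has multiplicity at most five. This contradicts Proposition \ref{two}.
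\end{proof}

\section{Proof of Theorem \ref{main}}\label{SECmain}

Passing to the orientation cover does not change the sign of the Euler characteristic, so we may assume that $M$ is orientable. We recall two classical facts. A torus $T$ acting by isometries on a closed, even-dimensional, positively curved manifold has a fixed point (Berger \cite{Ber}), and $\chi(M)=\chi(M^T)$ (see \cite{Kob}).

Let $F$ be a component of $M^T$. If $\dim F\leq 4$, then $\bodd(F)=0$ by \eqref{range}. If $\dim F\geq 6$, then $n\leq 22$ implies that $F$ has codimension at most $16$, so $\bodd(F)=0$ by Theorem \ref{torus}. Every component therefore has positive Euler characteristic, and $\chi(M)=\chi(M^T)>0$. \qed

\section{A Corollary and a Conjecture}\label{SECfinal}

The results above restrict the symmetry of counterexamples to the Hopf conjecture. They also describe the first case that Theorem \ref{main} leaves open.

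\begin{corollary}\label{cor}
Let $M^n$ be a closed, orientable, even-dimensional, positively curved manifold with $\chi(M)\leq 0$.
\begin{enumerate}
\item If $n\leq 10$, then $\Isom(M)$ is finite.
\item If $n\leq 22$, then $\Isom(M)$ has rank at most one, and hence dimension at most three.
\item If $n=24$ and $T^2$ acts effectively by isometries, then there is a six-dimensional fixed-point component $F$ with $\chi(F)\leq 0$. Exactly three lines occur at $F$, each with multiplicity three.
\end{enumerate}
\end{corollary}

\begin{proof}
The isometry group is a compact Lie group. For every torus in it, some fixed-point component $F$ has $\chi(F)\leq 0$. This component has $\bodd(F)\neq 0$, and so $\dim F\geq 6$. For a circle, Theorem \ref{circle} then gives $n\geq 12$, which proves (1). Statement (2) follows from Theorem \ref{main}.

In (3), Theorem \ref{torus} forces $\dim F=6$, so the multiplicities at $F$ sum to nine. By Lemma \ref{three}, they are $(3,6)$, $(4,5)$, or $(3,3,3)$. Proposition \ref{two} excludes the first two possibilities.
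\end{proof}

The configuration in (3) is realized by a smooth action. Let $T^2$ act on $V=\C^3$ with weights $\alpha$, $\beta$, and $\alpha+\beta$, where $\alpha,\beta$ is a basis of the character group, and consider
\[
M^{24}=S(\R^4\oplus V)\times S(\R^4\oplus V\oplus V)=S^9\times S^{15}.
\]
The fixed-point set of a nontrivial subgroup is either $F=S^3\times S^3$ or one of three copies $N_1,N_2,N_3$ of $S^5\times S^7$. All of these sets contain $F$, so they satisfy the conclusion of Frankel's theorem. Theorem \ref{Wilking} asks only that the inclusions $F\embedded N_i$ and $N_i\embedded M$ be $2$-connected, which they are. Yet $\chi(M)=0$. Extending Theorem \ref{main} to dimension $24$ would therefore require geometric input beyond Theorems \ref{Frankel} and \ref{Wilking} applied to fixed-point sets. The circle action on $N_i$ plays the same role for Theorem \ref{circle} in codimension six.

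We expect that some restriction on the dimension in Theorem \ref{main} is necessary. A natural candidate is the balanced version of the example above,
\[
S(\R^4\oplus V\oplus V)\times S(\R^4\oplus V\oplus V)=S^{15}\times S^{15}.
\]
Here the fixed-point sets of nontrivial subgroups are $S^3\times S^3$ and $S^7\times S^7$, both of which admit positive curvature. A positively curved metric on $S^{15}\times S^{15}$ itself has also been announced \cite{S15}. We have no proof of the following.

\begin{conjecture}
This $T^2$-action on $S^{15}\times S^{15}$ preserves a metric of positive sectional curvature.
\end{conjecture}

If the conjecture holds, then the rank in the theorem of Nienhaus and Wulle is optimal, and by Theorem \ref{main} the first counterexample with $T^2$-symmetry occurs in dimension $24$, $26$, $28$, or $30$.

\end{document}
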